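\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Bottom of spectrum on convex domains]{Bottom of spectrum of K\"ahler-Einstein metrics on convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A basic invariant of a complete noncompact Riemannian manifold is the bottom of its $L^{2}$ spectrum,
\[
\lambda_{0}=\inf_{f\in C_{c}^{\infty}}\frac{\int|\nabla f|^{2}}{\int f^{2}}.
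\]
By a theorem of Cheng \cite{Ch}, a lower bound on the Ricci curvature gives an upper bound on $\lambda_{0}$. The K\"ahler condition improves this bound. With the conventions $\omega=\sqrt{-1}g_{i\bar j}dz_{i}\wedge d\bar z_{j}$ and $\Delta=2g^{i\bar j}\partial_{i}\partial_{\bar j}$, the sharp result is due to Munteanu \cite{M}.

\begin{theorem}
\label{mun}A complete noncompact K\"ahler manifold of complex dimension $n$ with $\mathrm{Ric}\geq-(n+1)$ has $\lambda_{0}\leq n^{2}/2$.
\end{theorem}

Lower bounds depend on the geometry at infinity. For conformally compact Einstein manifolds, Lee \cite{Lee} showed that $\lambda_{0}$ is maximal if the boundary has nonnegative Yamabe invariant. S.-Y. Li and X. Wang \cite{LW} conjectured a CR version of this. They proved the following result for the complete K\"ahler-Einstein metric of Cheng and Yau \cite{CY}, extending earlier work of Li \cite{Li} on ellipsoids.

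\begin{theorem}
\label{lw}Let $\Omega\subset\C^{n}$ be smoothly bounded and strictly pseudoconvex, and let $\rho$ be the solution of Fefferman's equation on $\Omega$. If the contact form $\sqrt{-1}\,\bar\partial\rho$ has nonnegative Webster scalar curvature, then $\lambda_{0}=n^{2}/2$.
\end{theorem}

These results concern the top of the range of $\lambda_{0}$. They do not say whether convexity of the domain keeps $\lambda_{0}$ at the top, or how far it can fall otherwise. For bounded symmetric domains, explicit lower bounds were recently obtained by Cho, Choi and Lee \cite{CCL}; see also the survey \cite{CC}.

In this paper we answer both questions for all convex domains, without assuming boundedness or any regularity of the boundary. The conjecture of Li and Wang itself is not treated. Let $\X_{n}$ be the set of convex domains in $\C^{n}$ that contain no complex affine line. Each $\Omega\in\X_{n}$ has a unique complete K\"ahler metric with $\mathrm{Ric}=-(n+1)$, and we write $\lambda_{0}(\Omega)$ for its bottom of spectrum. An \emph{affine limit} of $\Omega$ is a domain in $\X_{n}$ that is a local Hausdorff limit of complex affine images of $\Omega$. Let $\HH$ be the upper half plane.

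\begin{theorem}
\label{main}Every $\Omega\in\X_{n}$ satisfies
\[
\lambda_{0}(\Omega)\geq\frac{n(n+1)}{4}.
\]
Moreover the following are equivalent:
\begin{enumerate}
\item equality holds;
\item $\HH^{n}$ is an affine limit of $\Omega$;
\item some affine limit of $\Omega$ is biholomorphic to the polydisc.
\end{enumerate}
In that case the spectrum is the ray $[n(n+1)/4,\infty)$.
\end{theorem}

Thus among convex domains the ball maximizes $\lambda_{0}$, the polydisc minimizes it, and all minimizers are identified. We derive the following consequences.

\begin{itemize}
\item Every convex polytope, and the generic bounded convex domain, has spectrum $[n(n+1)/4,\infty)$.
\item A convex domain in $\C^{2}$ is Gromov hyperbolic if and only if $\lambda_{0}>3/2$. If it is smoothly bounded, then it is of finite type if and only if $\lambda_{0}>3/2$.
\item For $n\geq2$, the values of $\lambda_{0}$ on smoothly bounded strongly convex domains fill exactly the interval $(n(n+1)/4,n^{2}/2]$.
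\item A Hilbert geometry, in any dimension, has zero bottom of spectrum if and only if it degenerates projectively to a simplex. In the plane this follows from the work of Colbois and Vernicos \cite{CV}.
\end{itemize}

In Section 2 we set up the compactness theory, which comes from Frankel \cite{F} and has been developed by Zimmer \cite{Z2,Z3}. In Section 3 we prove a sharp gradient estimate for the K\"ahler-Einstein potential and deduce the inequality. The passage from a gradient bound to a spectral bound is that of Li and Tran \cite{LT}. Section 4 treats the case of equality. There we test a minimizing sequence against the principal minors of the metric, and find that a constant flag becomes parallel in the limit. The last two sections contain the applications.

\section{The space of convex domains}

We write $\Omega_{j}\to\Omega$ in $\X_{n}$ if the closures converge in the local Hausdorff topology. This topology is metrizable, so an affine limit of an affine limit of $\Omega$ is an affine limit of $\Omega$. If $\Omega_{j}\to\Omega$, each compact subset of $\Omega$ lies in $\Omega_{j}$ for large $j$. We shall use Frankel's compactness theorem \cite{F} (see also \cite{Z2}).

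\begin{theorem}
\label{frankel}Let $z_{j}\in\Omega_{j}\in\X_{n}$. After passing to a subsequence, there are complex affine automorphisms $A_{j}$ of $\C^{n}$ and a domain $D\in\X_{n}$ containing $0$ such that $A_{j}z_{j}=0$ and $A_{j}\Omega_{j}\to D$.
\end{theorem}

A domain $\Omega\in\X_{n}$ is biholomorphic to a bounded pseudoconvex domain, so the complete K\"ahler-Einstein metric exists by \cite{CY,MY}. It is convenient to multiply this metric by $n+1$. From now on $g$ denotes the rescaled metric, which has $\mathrm{Ric}=-1$, and norms and integrals refer to $g$. The function $\varphi=\varphi_{\Omega}=\log\det g$ is real analytic and satisfies
\begin{equation}
g_{i\bar j}=\varphi_{i\bar j},\qquad\det(\varphi_{i\bar j})=e^{\varphi}. \label{ma}
\end{equation}
Subscripts on $\varphi$ always denote ordinary partial derivatives in affine coordinates. Put
\[
\square=g^{i\bar j}\partial_{i}\partial_{\bar j},\qquad\zeta=g^{i\bar j}\varphi_{\bar j}\partial_{i},\qquad q=|\partial\varphi|^{2}=\zeta\varphi,\qquad\mu(\Omega)=\inf_{f}\frac{\int|\partial f|^{2}}{\int f^{2}},
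\]
where $f$ runs over the nonzero real functions in $C_{c}^{\infty}(\Omega)$. Then $\square\varphi=n$ and
\[
\lambda_{0}(\Omega)=2(n+1)\mu(\Omega).
\]
So the inequality in Theorem \ref{main} reads $\mu\geq n/8$. On $\HH$ we have $\varphi=-\log(2y^{2})$ and $q=2$, and the spectrum of $-\square$ is $[1/8,\infty)$. Hence on $\HH^{n}$ we have $q=2n$, and the spectrum is $[n/8,\infty)$.

By uniqueness of the metric, an affine map $A$ with linear part $A'$ satisfies
\begin{equation}
\varphi_{A\Omega}(Az)=\varphi_{\Omega}(z)-\log|\det A'|^{2}. \label{cov}
\end{equation}
In particular $q$ is an affine invariant. The Schwarz lemma for volume forms \cite{Y,MY} gives $\varphi_{\Omega}\geq\varphi_{\Omega'}$ when $\Omega\subset\Omega'$. Suppose $\Omega$ is bounded, and let $d$ be the Euclidean distance to $\partial\Omega$. Comparing $\Omega$ with an inscribed ball, and with the product of a supporting half plane and large discs, we get
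\begin{equation}
-2\log d-C\leq\varphi\leq-2n\log d+C, \label{bdry}
\end{equation}
where $C$ depends only on $n$ and the diameter.

The following continuity property is known (cf. \cite{F,Z3}). We include the proof.

\begin{proposition}
\label{cont}If $\Omega_{j}\to\Omega$ in $\X_{n}$, then $\varphi_{\Omega_{j}}\to\varphi_{\Omega}$ in $C_{\mathrm{loc}}^{\infty}(\Omega)$.
\end{proposition}

\begin{proof}
For $z\in\Omega$ and $v\neq0$, let $\delta_{\Omega}(z,v)<\infty$ be the largest $r$ such that $z+\tau v\in\Omega$ whenever $|\tau|<r$. Take a boundary point $z+\tau v$ with $|\tau|=\delta_{\Omega}(z,v)$. A supporting hyperplane there gives a complex affine map $\ell:\Omega\to\HH$ with $\im\ell(z)\leq\delta_{\Omega}(z,v)|d\ell(v)|$. Yau's Schwarz lemma \cite{Y} applied to $\ell$ yields
\begin{equation}
g(v,\bar v)\geq\frac{1}{2\delta_{\Omega}(z,v)^{2}}. \label{schwarz}
\end{equation}

If $(z_{j},v_{j})\to(z,v)$ with $z\in\Omega$ and $v\neq0$, then $\limsup\delta_{\Omega_{j}}(z_{j},v_{j})\leq\delta_{\Omega}(z,v)$. So the metrics of $\Omega_{j}$ are uniformly bounded below on compact subsets of $\Omega$. Comparison with small balls bounds $\varphi_{\Omega_{j}}$ from above on these sets. By (\ref{ma}) the metrics are then locally uniformly equivalent to the Euclidean metric. The interior estimates for the complex Monge-Amp\`ere equation now bound all derivatives.

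Any subsequential limit solves (\ref{ma}) and satisfies (\ref{schwarz}) on $\Omega$. The Kobayashi metric of $\Omega$ is at most $1/\delta_{\Omega}$, and it is complete by \cite{Ba}. Hence the limit metric is complete, and uniqueness shows that the limit is $\varphi_{\Omega}$.
\end{proof}

\begin{corollary}
\label{usc}If $\Omega_{j}\to\Omega$, then $\limsup\mu(\Omega_{j})\leq\mu(\Omega)$. If $D$ is an affine limit of $\Omega$, then the spectrum of $D$ is contained in the spectrum of $\Omega$.
\end{corollary}

\begin{proof}
Test functions and approximate eigenfunctions can be taken to have compact support, and the metrics converge smoothly on that support.
\end{proof}

\begin{remark}
\label{same}The limit $D$ in Theorem \ref{frankel} is determined by the sequence $(\Omega_{j},z_{j})$ up to a linear map. Indeed, let $A_{j}$ and $B_{j}$ be two choices. The linear maps $B_{j}A_{j}^{-1}$ are isometries between two convergent sequences of Hermitian forms at $0$. So they subconverge to an isomorphism, which carries one limit to the other.
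\end{remark}

\section{The lower bound}

We begin with an inequality of Brunn-Minkowski type. The proof is a concavity maximum principle in the manner of Korevaar \cite{K}. Closely related statements are the plurisubharmonic variation of the potential, due to Choi \cite{Cho}, its convexity, due to Hu and Sheng \cite{HS}, and the convexity properties of the Bergman kernel found by Xiong \cite{X}. For the real Monge-Amp\`ere equation, the analogue of the gradient estimate below is due to Hildebrand \cite{H} and Fox \cite{Fox}.

\begin{lemma}
\label{bm}Let $\Omega_{0},\Omega_{1}$ be bounded convex domains and $0<t<1$. Put $\Omega_{t}=(1-t)\Omega_{0}+t\Omega_{1}$. For $z_{0}\in\Omega_{0}$ and $z_{1}\in\Omega_{1}$,
\[
\varphi_{\Omega_{t}}\big((1-t)z_{0}+tz_{1}\big)\leq(1-t)\varphi_{\Omega_{0}}(z_{0})+t\varphi_{\Omega_{1}}(z_{1}).
\]
\end{lemma}

\begin{proof}
Let $\Omega'$ be a dilate of $\Omega_{t}$ containing $\overline{\Omega}_{t}$. By (\ref{bdry}) the function
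\[
\Psi(z_{0},z_{1})=\varphi_{\Omega'}\big((1-t)z_{0}+tz_{1}\big)-(1-t)\varphi_{\Omega_{0}}(z_{0})-t\varphi_{\Omega_{1}}(z_{1})
\]
attains its maximum in $\Omega_{0}\times\Omega_{1}$. There its complex Hessian is nonpositive. Let $g',g_{0},g_{1}$ be the three metrics at the corresponding points, viewed as positive Hermitian forms on $\C^{n}$. Then for all $v_{0},v_{1}\in\C^{n}$,
\[
g'\big((1-t)v_{0}+tv_{1}\big)\leq(1-t)g_{0}(v_{0})+tg_{1}(v_{1}).
\]

Choose a basis in which $g_{0}$ and $g_{1}$ are diagonal, with entries $a_{i}$ and $b_{i}$, and put
\[
c_{i}=\Big(\frac{1-t}{a_{i}}+\frac{t}{b_{i}}\Big)^{-1}\leq a_{i}^{1-t}b_{i}^{t}.
\]
Given $v$, take $v_{0}^{i}=c_{i}v^{i}/a_{i}$ and $v_{1}^{i}=c_{i}v^{i}/b_{i}$. We obtain $g'(v)\leq\sum c_{i}|v^{i}|^{2}$, and therefore
\[
\det g'\leq(\det g_{0})^{1-t}(\det g_{1})^{t}.
\]
By (\ref{ma}) this says that $\max\Psi\leq0$. Now let the dilation factor tend to $1$ and use (\ref{cov}).
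\end{proof}

\begin{proposition}
\label{grad}For $\Omega\in\X_{n}$ the function $h=e^{-\varphi/2n}$ is concave. Consequently, for every $(1,0)$ vector $v$,
\begin{equation}
\Big|\varphi_{ij}v^{i}v^{j}-\frac{(v\varphi)^{2}}{2n}\Big|\leq|v|^{2}-\frac{|v\varphi|^{2}}{2n}, \label{conc}
\end{equation}
and $q\leq2n$.
\end{proposition}

\begin{proof}
By Proposition \ref{cont} we may assume that $\Omega$ is bounded. Let $z_{0},z_{1}\in\Omega$ and $s_{i}=1/h(z_{i})$. By (\ref{cov}), $\varphi_{s_{i}\Omega}(s_{i}z_{i})=0$. For $0<t<1$ put
\[
s=(1-t)s_{0}+ts_{1},\qquad\theta=ts_{1}/s,\qquad z=(1-\theta)z_{0}+\theta z_{1}.
\]
Lemma \ref{bm}, applied to $s_{0}\Omega$ and $s_{1}\Omega$, gives $\varphi_{s\Omega}(sz)\leq0$. This means
\[
h(z)\geq\frac{1}{s}=(1-\theta)h(z_{0})+\theta h(z_{1}).
\]
Since $\theta$ takes every value in $(0,1)$, $h$ is concave.

Evaluating the real Hessian of $h$ on all the vectors $e^{\sqrt{-1}\alpha}v$, $\alpha\in\R$, gives $|h_{ij}v^{i}v^{j}|\leq-h_{i\bar j}v^{i}\bar v^{j}$. This is (\ref{conc}). For $v=\zeta$ the right side of (\ref{conc}) equals $q-q^{2}/2n$, so $q\leq2n$.
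\end{proof}

Let $f\in C_{c}^{\infty}(\Omega)$ be real and $\beta\in\R$. Since $\square\varphi=n$, an integration by parts gives
\begin{equation}
\int|\partial f|^{2}=\int|\partial f+\beta f\partial\varphi|^{2}+\int(n\beta-\beta^{2}q)f^{2}. \label{hardy}
\end{equation}
We take $\beta=1/4$ and write $\mathcal{D}f=\partial f+\frac14f\partial\varphi$. Then
\begin{equation}
\int|\partial f|^{2}-\frac{n}{8}\int f^{2}=\int|\mathcal{D}f|^{2}+\frac{1}{16}\int(2n-q)f^{2}. \label{key}
\end{equation}
By Proposition \ref{grad} the right side is nonnegative. Hence $\mu(\Omega)\geq n/8$, which is the inequality in Theorem \ref{main}.

\begin{remark}
In the normalization $\mathrm{Ric}=-(n+1)$ we have $\Delta\varphi=2n(n+1)$ and $|\nabla\varphi|^{2}\leq4n(n+1)$. By the divergence theorem, every compact smooth domain $U\subset\Omega$ satisfies
\[
\mathrm{Area}(\partial U)\geq\sqrt{n(n+1)}\,\mathrm{Vol}(U).
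\]
By Cheeger's inequality this constant is sharp for the polydisc.
\end{remark}

\section{The case of equality}

We shall prove the following statement, which also shows that the characterization of equality is stable.

\begin{theorem}
\label{rigid}Let $\Omega_{j}\in\X_{n}$ and suppose $\mu(\Omega_{j})\to n/8$. After passing to a subsequence, there are affine maps $A_{j}$ such that $A_{j}\Omega_{j}\to\HH^{n}$.
\end{theorem}

The gradient estimate alone does not single out $\HH^{n}$. As we will see in Section 6, $q\equiv2n$ on every tube over a convex cone. We first record what this condition implies for the tensor
\[
G_{i\bar k}=\varphi_{i\bar kj}\zeta^{j}.
\]

\begin{lemma}
\label{G}If $\Omega\in\X_{n}$ and $q\equiv2n$, then $G=2g$.
\end{lemma}

\begin{proof}
The right side of (\ref{conc}) is a nonnegative Hermitian form, and $\zeta$ lies in its kernel because $q=2n$. Put $v=\zeta+\varepsilon w$ in (\ref{conc}) and let $\varepsilon\to0$. The right side is $O(\varepsilon^{2})$, so $\zeta$ also lies in the kernel of the bilinear form on the left. Thus
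\begin{equation}
\varphi_{ij}\zeta^{j}=\varphi_{i} \label{euler}
\end{equation}
on all of $\Omega$.

Fix a point and choose linear coordinates in which $g=I$ there. Let $T=(\varphi_{ij})$, and let $S=(\nabla_{i}\nabla_{j}\varphi)$ be the matrix of covariant derivatives. Both matrices are symmetric, and $\partial_{\bar k}\zeta^{j}=\overline{S_{jk}}$. Applying $\partial_{\bar k}$ to (\ref{euler}) gives
\begin{equation}
G+T\overline{S}=I. \label{GTS}
\end{equation}
Differentiating (\ref{ma}) shows $\tr G=\zeta\varphi=2n$. Hence $\tr(T\overline{S})=-n$. The Bochner formula gives
\[
0=\square q=|S|^{2}+n-q,
\]
so $|S|^{2}=n$.

By (\ref{conc}) and the triangle inequality, $|T(v,v)|\leq|v|^{2}$ for all $v$. Since $T$ is symmetric, its singular values are at most $1$. Therefore
\[
|T+S|^{2}=|T|^{2}-2n+n\leq0.
\]
It follows that $S=-T$ and that all singular values of $T$ equal $1$, that is, $T\overline{T}=I$. Now (\ref{GTS}) gives $G=2I$.
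\end{proof}

Let $\mathcal{F}=(F_{1}\subset\dots\subset F_{n}=\C^{n})$ be a complete flag of linear subspaces. We regard each $F_{k}$ as a holomorphic subbundle of $T^{1,0}\Omega$. Let $\II_{k}$ be its second fundamental form with respect to $g$. It vanishes identically if and only if $F_{k}$ is parallel. Put
\[
\Phi_{k}=\log\det(g|_{F_{k}}),
\]
computed in a constant basis of $F_{k}$. A change of basis only adds a constant to $\Phi_{k}$.

\begin{lemma}
\label{minor}On any $\Omega\in\X_{n}$,
\[
\square\Phi_{k}-\frac12\re(\zeta\Phi_{k})=|\II_{k}|^{2}-\frac12\re\tr_{F_{k}}(G-2g).
\]
\end{lemma}

\begin{proof}
Choose linear coordinates such that $g=I$ at the given point and $F_{k}$ is spanned by $\partial_{1},\dots,\partial_{k}$. Then $\zeta\Phi_{k}=\sum_{i\leq k}G_{i\bar i}$ and
\[
\square\Phi_{k}=\sum_{i\leq k}\sum_{l}\varphi_{i\bar il\bar l}-\sum_{i,j\leq k}\sum_{l}|\varphi_{i\bar jl}|^{2}.
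\]
Applying $\partial_{i}\partial_{\bar i}$ to the logarithm of (\ref{ma}) gives, for each $i$,
\[
\sum_{l}\varphi_{i\bar il\bar l}=1+\sum_{j,l}|\varphi_{i\bar jl}|^{2}.
\]
The Christoffel symbols at the point are $\Gamma_{li}^{j}=\varphi_{i\bar jl}$. Hence
\[
\square\Phi_{k}=k+\sum_{i\leq k<j}\sum_{l}|\varphi_{i\bar jl}|^{2}=k+|\II_{k}|^{2},
\]
and the lemma follows.
\end{proof}

\begin{definition}
A \emph{natural tensor} $\sigma$ assigns a real analytic tensor field on $\Omega$ to each pair $(\Omega,\mathcal{F})$ with $\Omega\in\X_{n}$. The assignment is required to commute with affine maps, and to be continuous in $C_{\mathrm{loc}}^{\infty}$ when $\Omega$ and $\mathcal{F}$ converge.
\end{definition}

By Proposition \ref{cont}, the tensors $2n-q$, $G-2g$, $\II_{k}$ and $\partial\Phi_{k}$ are natural. Covariant derivatives and direct sums of natural tensors are natural. By Theorem \ref{frankel} and the compactness of the flag variety, the norm of a natural tensor is bounded by a constant independent of the domain, the flag and the point.

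Now let $\Omega_{j}$ be as in Theorem \ref{rigid}, and give each $\Omega_{j}$ the standard flag. Choose real functions $f_{j}\in C_{c}^{\infty}(\Omega_{j})$ with
\[
\int f_{j}^{2}=1,\qquad\int|\partial f_{j}|^{2}\to\frac{n}{8}.
\]
We call a natural tensor $\sigma$ \emph{negligible} if $\int_{\Omega_{j}}|\sigma|^{2}f_{j}^{2}\to0$.

\begin{lemma}
\label{neg}Let $\sigma$ be negligible.
\begin{enumerate}
\item A subsequence of $\Omega_{j}$ has affine images converging to a domain $D\in\X_{n}$ such that $\sigma\equiv0$ on $(D,\mathcal{F}')$ for some flag $\mathcal{F}'$.
\item Suppose that a natural tensor $\tau$ vanishes identically on every pair on which $\sigma$ does. Then $\tau$ is negligible.
\end{enumerate}
\end{lemma}

\begin{proof}
The tensors $\nabla\sigma$ and $\nabla^{2}\sigma$ are uniformly bounded. Integrating by parts,
\[
\int|\nabla\sigma|^{2}f_{j}^{2}\leq C\int|\sigma||f_{j}|\big(|f_{j}|+|\partial f_{j}|\big)\leq C'\Big(\int|\sigma|^{2}f_{j}^{2}\Big)^{1/2}.
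\]
So $\nabla\sigma$ is negligible, and by induction so is every $\nabla^{l}\sigma$. Put $N_{m}=\sum_{l\leq m}|\nabla^{l}\sigma|^{2}$. Then $\int N_{m}f_{j}^{2}\to0$ for each fixed $m$.

Consider any sequence of domains with flags, and points $z_{m}$ in them such that $N_{m}(z_{m})\to0$. Apply Theorem \ref{frankel} at these points, and pass to a subsequence along which the transformed flags converge. On the limit, $\sigma$ vanishes to infinite order at $0$. Since $\sigma$ is real analytic, it vanishes identically.

For (1), choose increasing indices $j_{m}$ with $\int N_{m}f_{j_{m}}^{2}<1/m$. There are points $z_{m}\in\Omega_{j_{m}}$ with $N_{m}(z_{m})<1/m$, and the previous paragraph applies.

For (2), fix $\varepsilon>0$. We claim that for some $m$,
\[
|\tau|^{2}\leq\varepsilon+mN_{m}
\]
at every point of every pair. If not, the boundedness of $\tau$ gives points $z_{m}$ with $|\tau|^{2}(z_{m})>\varepsilon$ and $N_{m}(z_{m})\leq C/m$. On the limit we would have $\sigma\equiv0$ and $\tau(0)\neq0$, contrary to the hypothesis. Integrating the claim gives $\limsup\int|\tau|^{2}f_{j}^{2}\leq\varepsilon$.
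\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
By (\ref{key}),
\[
\int|\mathcal{D}f_{j}|^{2}\to0,\qquad\int(2n-q)f_{j}^{2}\to0.
\]
Since $0\leq2n-q\leq2n$, the function $2n-q$ is negligible. By Lemma \ref{G} and Lemma \ref{neg}(2), so is $G-2g$.

An integration by parts gives
\[
\int f_{j}^{2}\Big(\square\Phi_{k}-\frac12\re(\zeta\Phi_{k})\Big)=-2\re\int f_{j}\langle\partial\Phi_{k},\mathcal{D}f_{j}\rangle.
\]
The right side tends to zero because $|\partial\Phi_{k}|$ is uniformly bounded. By Lemma \ref{minor}, each $\II_{k}$ is therefore negligible. We apply Lemma \ref{neg}(1) to
\[
\sigma=(2n-q,\II_{1},\dots,\II_{n-1}).
\]
We obtain a limit $D$ on which $q\equiv2n$, together with a flag whose members $F_{k}$ are all parallel.

The line bundles $F_{k}\cap F_{k-1}^{\perp}$, with $F_{0}=0$, are then parallel. The domain $D$ is simply connected and its metric is complete. By the de Rham theorem, it is holomorphically isometric to a product of $n$ Riemann surfaces. Each factor is complete, simply connected and of constant negative curvature. Hence $D$ is biholomorphic to the polydisc.

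A theorem of Suffridge \cite{S} states that a convex domain biholomorphic to the polydisc is an affine image of a product of planar convex domains. So we may assume $D=D_{1}\times\dots\times D_{n}$. Then $q=\sum q_{D_{i}}$, and $q_{D_{i}}\leq2$ by Proposition \ref{grad}. Thus $q_{D_{i}}\equiv2$ for each $i$. By (\ref{conc}) with $n=1$, the real Hessian of $e^{-\varphi_{D_{i}}/2}$ vanishes, so this function is affine. It is positive on $D_{i}$, and it tends to zero at $\partial D_{i}$ by (\ref{schwarz}). Hence each $D_{i}$ is a half plane.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The inequality was proved in Section 3. Theorem \ref{rigid}, applied to a constant sequence, shows that (1) implies (2). Clearly (2) implies (3). If (3) holds, Corollary \ref{usc} shows that the spectrum of $-\square$ on $\Omega$ contains $[n/8,\infty)$. Together with the inequality, this gives (1) and the last assertion.
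\end{proof}

\section{The effect of the boundary}

We first look at boundaries with flat pieces.

\begin{lemma}
\label{face}Let $\Omega\in\X_{n}$ with $n\geq2$, and suppose that $\partial\Omega$ contains a nonempty open subset of a complex hyperplane $L$. Let $F$ be the interior of $\overline{\Omega}\cap L$ in $L$. Then $F\times C$ is an affine limit of $\Omega$ for some $C\in\X_{1}$.
\end{lemma}

\begin{proof}
Choose affine coordinates $(z,w)\in\C^{n-1}\times\C$ such that $L=\{w=0\}$ and $0\in F\cap\partial\Omega$. Note that $F\in\X_{n-1}$. Put
\[
C=\{w:(0,\varepsilon w)\in\Omega\text{ for some }\varepsilon>0\}.
\]
This is an open convex cone that does not contain $0$. If $(z,w)\in\Omega$, then $(-\theta z,0)\in\overline{\Omega}$ for small $\theta>0$. The segment joining these two points shows that $w\in C$. In particular $C$ is nonempty.

Let $\Omega_{\varepsilon}=\{(z,w):(z,\varepsilon w)\in\Omega\}$. Any limit of points of $\Omega_{\varepsilon}$, as $\varepsilon\to0$, lies in $\overline{F}\times\overline{C}$. Conversely, let $(z,w)\in F\times C$. Write $z=(1-\theta)z'$ with $z'\in F$ and $0<\theta<1$. For all small $\varepsilon$,
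\[
(z,\varepsilon w)=(1-\theta)(z',0)+\theta(0,\varepsilon w/\theta)\in\Omega.
\]
Thus $\Omega_{\varepsilon}\to F\times C$.
\end{proof}

\begin{corollary}
The spectrum is $[n(n+1)/4,\infty)$ for the interior of every convex polytope in $\C^{n}$. The same holds on a dense $G_{\delta}$ subset of the space of bounded convex domains, with the Hausdorff topology.
\end{corollary}

\begin{proof}
A facet of a polytope contains an open piece of a complex hyperplane, and the set $F$ in Lemma \ref{face} is again a polytope. By induction on $n$, a product of planar domains is an affine limit. So Theorem \ref{main} applies. Polytopes are dense, and by Corollary \ref{usc} each set $\{\mu<n/8+1/m\}$ is open. This gives the second statement.
\end{proof}

We use two theorems of Zimmer. The Kobayashi metric of $\Omega\in\X_{n}$ is Gromov hyperbolic if and only if no affine limit of $\Omega$ has a complex affine disc in its boundary \cite{Z2}. If $\Omega$ is bounded with $C^{\infty}$ boundary, this happens if and only if $\Omega$ is of finite type \cite{Z1}.

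\begin{theorem}
A domain $\Omega\in\X_{2}$ has $\lambda_{0}>3/2$ if and only if its Kobayashi metric is Gromov hyperbolic. In particular, a smoothly bounded convex domain in $\C^{2}$ has $\lambda_{0}>3/2$ if it is of finite type, and has spectrum $[3/2,\infty)$ otherwise.
\end{theorem}

\begin{proof}
If $\lambda_{0}=3/2$, then $\HH^{2}$ is an affine limit of $\Omega$, and its boundary contains discs. Conversely, suppose that an affine limit of $\Omega$ has a disc in its boundary. In $\C^{2}$ this disc is an open piece of a complex hyperplane. By Lemma \ref{face}, a product of two planar domains is an affine limit of $\Omega$. So $\lambda_{0}=3/2$ by Theorem \ref{main}.
\end{proof}

The first half of this proof works in every dimension $n\geq2$. It shows that Gromov hyperbolic convex domains have $\lambda_{0}>n(n+1)/4$.

We now turn to strongly convex domains. These are the bounded domains with a smooth defining function whose real Hessian is positive definite.

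\begin{lemma}
\label{strong}Let $\Omega_{j}$ and $\Omega$ be strongly convex, and suppose $\partial\Omega_{j}\to\partial\Omega$ in $C^{2}$. Then $\mu(\Omega_{j})\to\mu(\Omega)$.
\end{lemma}

\begin{proof}
We first show that $q_{\Omega_{j}}(z_{j})\to n+1$ whenever $z_{j}\in\Omega_{j}$ tends to $\partial\Omega$. Let $d_{j}$ be the distance from $z_{j}$ to $\partial\Omega_{j}$. Choose unitary coordinates $(z,w)$ centered at the nearest boundary point, with $z_{j}=(0,\sqrt{-1}d_{j})$. Apply the dilation $(z,w)\mapsto(z/\sqrt{d_{j}},w/d_{j})$. The resulting domains subconverge to
\[
\{\im w>H(z)+\re B(z)\},
\]
where $H$ is a positive Hermitian form and $B$ is a holomorphic quadratic form. The map $(z,w)\mapsto(z,w-\sqrt{-1}B(z))$ has Jacobian one and takes this domain to $\{\im w>H(z)\}$. On the latter, $\varphi=-(n+1)\log(\im w-H)+\mathrm{const}$ and $q\equiv n+1$. The assertion now follows from Proposition \ref{cont}.

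Fix $\varepsilon>0$. By (\ref{bdry}) and the first step, if $L$ and $j$ are large, then $q_{\Omega_{j}}\leq n+1+\varepsilon$ on $\{\varphi_{\Omega_{j}}\geq L\}$. Apply (\ref{hardy}) with $\beta=n/(2n+2)$, and then Theorem \ref{mun}. We see that a function supported in this set has Rayleigh quotient at least
\[
\frac{n^{2}}{4(n+1)}-\varepsilon\geq\mu(\Omega)-\varepsilon.
\]
For fixed $L$ and large $j$, the sets $\{\varphi_{\Omega_{j}}\leq2L\}$ lie in one compact subset of $\Omega$, again by (\ref{bdry}). By Proposition \ref{cont}, functions supported there also have Rayleigh quotient at least $\mu(\Omega)-\varepsilon$ when $j$ is large.

Choose smooth functions $\chi_{1},\chi_{2}$ of $\varphi_{\Omega_{j}}/L$ with $\chi_{1}^{2}+\chi_{2}^{2}=1$, supported in these two sets. Since $q\leq2n$, we have $|\partial\chi_{i}|\leq C/L$. Thus for real $f\in C_{c}^{\infty}(\Omega_{j})$,
\[
\int|\partial f|^{2}=\sum_{i}\int\Big(|\partial(\chi_{i}f)|^{2}-|\partial\chi_{i}|^{2}f^{2}\Big)\geq\Big(\mu(\Omega)-\varepsilon-\frac{2C^{2}}{L^{2}}\Big)\int f^{2}.
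\]
Hence $\liminf\mu(\Omega_{j})\geq\mu(\Omega)$. The opposite inequality is Corollary \ref{usc}.
\end{proof}

\begin{theorem}
Let $n\geq2$. The set of values of $\lambda_{0}$ on strongly convex domains in $\C^{n}$ is exactly $(n(n+1)/4,n^{2}/2]$.
\end{theorem}

\begin{proof}
Let $\Omega$ be strongly convex. By the first step of the last proof, the set $\{q>n+3/2\}$ is relatively compact in $\Omega$, so it has finite volume. On the other hand, $\HH^{n}$ has infinite volume and $q\equiv2n\geq n+2$ there. So $\HH^{n}$ is not an affine limit of $\Omega$. By Theorems \ref{mun} and \ref{main}, $\lambda_{0}(\Omega)$ lies in the stated interval.

For an integer $m\geq1$ and $0\leq s<1$, consider the strongly convex domain
\[
\Omega_{m,s}=\Big\{(1-s)|z|^{2}+s\sum_{i}|z_{i}|^{2m}<1\Big\}.
\]
It is the ball when $s=0$. It approaches the polydisc when we let $s\to1$ and then $m\to\infty$. Given $\lambda$ in the interval, Corollary \ref{usc} provides $m$ and $s_{0}$ with $\lambda_{0}(\Omega_{m,s_{0}})<\lambda$. By Lemma \ref{strong}, $\lambda_{0}(\Omega_{m,s})$ is continuous in $s$. It therefore takes the value $\lambda$ for some $s\in[0,s_{0}]$.
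\end{proof}

\begin{remark}
In particular, the curvature hypothesis in Theorem \ref{lw} cannot be replaced by strong convexity. This is so even for Reinhardt domains with real algebraic boundary.
\end{remark}

\section{Tube domains and Hilbert geometry}

Let $K\subset\mathbb{RP}^{m}$ be a properly convex domain. Its Hilbert metric is a Finsler metric. The bottom of spectrum $\lambda_{0}^{\mathrm{Hil}}(K)$ is defined by the Rayleigh quotient formed with the dual norm and the Busemann measure. Vernicos \cite{V} showed that it vanishes exactly when the geometry is amenable. For $m=2$, Colbois and Vernicos \cite{CV} showed that it is positive exactly when $K$ is Gromov hyperbolic. Our main theorem gives a criterion in every dimension.

\begin{theorem}
We have $\lambda_{0}^{\mathrm{Hil}}(K)=0$ if and only if there are projective transformations $B_{j}$ such that $B_{j}K$ converges to a simplex.
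\end{theorem}

\begin{proof}
One direction is known (cf. \cite{V}). The Hilbert geometry of a simplex is a normed space, and Hilbert metrics converge locally uniformly when the domains converge. So compactly supported test functions can be transplanted as in Corollary \ref{usc}.

For the converse, put $n=m+1$. Let $C\subset\R^{n}$ be a convex cone over $K$, and let $\Omega=\R^{n}+\sqrt{-1}\,C\in\X_{n}$. By (\ref{cov}), $\varphi$ depends only on $y=\im z$ and satisfies $\varphi(sy)=\varphi(y)-2n\log s$. Let $k$ be the real Hessian of $\varphi$, regarded as a Riemannian metric on $C$. Then $g=k/4$ as matrices, and $\det k=4^{n}e^{\varphi}$. Homogeneity gives
\[
k(y,\cdot)=-d\varphi,\qquad k(y,y)=2n.
\]
Hence $q\equiv2n$. Since dilations are isometries of $k$, it also follows that $(C,k)$ is the Riemannian product of a line and the level set $\Sigma=\{\varphi=0\}$.

The hypersurface $\Sigma$ is the affine sphere asymptotic to $C$, and $k|_{\Sigma}$ is a constant multiple of its Blaschke metric. By Benoist and Hulin \cite{BH}, the Blaschke metric is bi-Lipschitz to the Hilbert metric of $K$. So if $\lambda_{0}^{\mathrm{Hil}}(K)=0$, the bottom of spectrum of $(C,k)$ is zero.

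Take $a\in C_{c}^{\infty}(C)$ and $b\in C_{c}^{\infty}(\R^{n})$, and put
\[
f=e^{-\varphi/4}a(y)b(\varepsilon x),\qquad x=\re z.
\]
Then $\mathcal{D}f=e^{-\varphi/4}\partial(ab)$. The measure $e^{-\varphi/2}dV_{g}$ is a constant multiple of $dx\,dV_{k}$. Letting $\varepsilon\to0$ in (\ref{key}), we obtain
\[
\mu(\Omega)\leq\frac{n}{8}+\frac{\int_{C}|da|_{k}^{2}\,dV_{k}}{\int_{C}a^{2}\,dV_{k}}.
\]
Therefore $\mu(\Omega)=n/8$. By Theorem \ref{main} there are affine maps $A_{j}$ with $A_{j}\Omega\to\HH^{n}$.

Fix a point of $\HH^{n}$, and let $x_{j}+\sqrt{-1}y_{j}\in\Omega$ be its preimage under $A_{j}$. By Benz\'ecri's compactness theorem \cite{Be}, after passing to a subsequence there are $B_{j}\in GL(n,\R)$ such that $B_{j}C$ converges to a convex cone $C_{\infty}$ containing no line, and $B_{j}y_{j}$ converges to a point of $C_{\infty}$. The affine maps $z\mapsto B_{j}(z-x_{j})$ take $\Omega$ to domains converging to the tube over $C_{\infty}$. By Remark \ref{same}, this tube is affinely equivalent to $\HH^{n}$, so it is an intersection of $n$ real half spaces. The same is then true of $C_{\infty}\subset\R^{n}$. Since $C_{\infty}$ contains no line, it is a simplicial cone. Hence $B_{j}K$ converges to a simplex.
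\end{proof}

\begin{thebibliography}{CCL}

\bibitem[Ba]{Ba} T. J. Barth, Convex domains and Kobayashi hyperbolicity, Proc. Amer. Math. Soc. 79 (1980).

\bibitem[BH]{BH} Y. Benoist and D. Hulin, Cubic differentials and finite volume convex projective surfaces, Geom. Topol. 17 (2013).

\bibitem[Be]{Be} J.-P. Benz\'ecri, Sur les vari\'et\'es localement affines et localement projectives, Bull. Soc. Math. France 88 (1960).

\bibitem[Ch]{Ch} S.-Y. Cheng, Eigenvalue comparison theorems and its geometric applications, Math. Z. 143 (1975).

\bibitem[CY]{CY} S.-Y. Cheng and S.-T. Yau, On the existence of a complete K\"ahler metric on noncompact complex manifolds and the regularity of Fefferman's equation, Comm. Pure Appl. Math. 33 (1980).

\bibitem[CC]{CC} Y.-W. L. Cho and Y.-J. Choi, Bottom of the spectrum of complete noncompact K\"ahler manifolds, arXiv:2606.18740.

\bibitem[CCL]{CCL} Y.-W. L. Cho, Y.-J. Choi and K.-H. Lee, A sharp lower bound for the spectrum of the Hodge Laplacian on K\"ahler hyperbolic manifolds and its applications, arXiv:2602.18353.

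\bibitem[Cho]{Cho} Y.-J. Choi, Variations of K\"ahler-Einstein metrics on strongly pseudoconvex domains, Math. Ann. 362 (2015).

\bibitem[CV]{CV} B. Colbois and C. Vernicos, Bas du spectre et delta-hyperbolicit\'e en g\'eom\'etrie de Hilbert plane, Bull. Soc. Math. France 134 (2006).

\bibitem[Fox]{Fox} D. J. F. Fox, A Schwarz lemma for K\"ahler affine metrics and the canonical potential of a proper convex cone, Ann. Mat. Pura Appl. 194 (2015).

\bibitem[F]{F} S. Frankel, Applications of affine geometry to geometric function theory in several complex variables I, Proc. Sympos. Pure Math. 52, Part 2 (1991).

\bibitem[H]{H} R. Hildebrand, Canonical barriers on convex cones, Math. Oper. Res. 39 (2014).

\bibitem[HS]{HS} J. Hu and L. Sheng, Convexity of the potential function of the Einstein-K\"ahler metric on a convex domain, preprint.

\bibitem[K]{K} N. Korevaar, Convex solutions to nonlinear elliptic and parabolic boundary value problems, Indiana Univ. Math. J. 32 (1983).

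\bibitem[Lee]{Lee} J. M. Lee, The spectrum of an asymptotically hyperbolic Einstein manifold, Comm. Anal. Geom. 3 (1995).

\bibitem[Li]{Li} S.-Y. Li, On the K\"ahler manifolds with the largest infimum of spectrum of Laplace-Beltrami operators and sharp lower bound of Ricci or holomorphic bisectional curvatures, Comm. Anal. Geom. 18 (2010).

\bibitem[LT]{LT} S.-Y. Li and M.-A. Tran, Infimum of the spectrum of Laplace-Beltrami operator on a bounded pseudoconvex domain with a K\"ahler metric of Bergman type, Comm. Anal. Geom. 18 (2010).

\bibitem[LW]{LW} S.-Y. Li and X. Wang, Bottom of spectrum of K\"ahler manifolds with strongly pseudoconvex boundary, arXiv:1012.3134.

\bibitem[MY]{MY} N. Mok and S.-T. Yau, Completeness of the K\"ahler-Einstein metric on bounded domains and the characterization of domains of holomorphy by curvature conditions, Proc. Sympos. Pure Math. 39, Part 1 (1983).

\bibitem[M]{M} O. Munteanu, A sharp estimate for the bottom of the spectrum of the Laplacian on K\"ahler manifolds, J. Differential Geom. 83 (2009).

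\bibitem[S]{S} T. J. Suffridge, The principle of subordination applied to functions of several variables, Pacific J. Math. 33 (1970).

\bibitem[V]{V} C. Vernicos, Spectral radius and amenability in Hilbert geometries, Houston J. Math. 35 (2009).

\bibitem[X]{X} Y. Xiong, Convexity of the Bergman kernels on convex domains, preprint.

\bibitem[Y]{Y} S.-T. Yau, A general Schwarz lemma for K\"ahler manifolds, Amer. J. Math. 100 (1978).

\bibitem[Z1]{Z1} A. Zimmer, Gromov hyperbolicity and the Kobayashi metric on convex domains of finite type, Math. Ann. 365 (2016).

\bibitem[Z2]{Z2} A. Zimmer, Subelliptic estimates from Gromov hyperbolicity, Adv. Math. 402 (2022).

\bibitem[Z3]{Z3} A. Zimmer, A gap theorem for the complex geometry of convex domains, Trans. Amer. Math. Soc. 370 (2018).

\end{thebibliography}
\end{document}
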